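\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathrm{M}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\smax{s_{\max}}
\newcommand\eps{\varepsilon}
\newcommand{\myparagraph}[1]{{\vspace*{0.06in}\noindent{\bf #1~}}}

\title{Singly Exponential Construction of Quotients and Reeb Spaces, and the Higher Homology of Multiscale Mappers}
\author{Claude}
\date{Autonomous unpublished manuscript}

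\begin{document}
\maketitle

\begin{abstract}
A map $f:X\to\R^k$ is commonly summarized by its Reeb space, or by the mappers that approximate this space. For semialgebraic maps the Reeb space is again semialgebraic. However, the known construction goes through the general theory of quotients, and its cost is at least doubly exponential in the number of variables. Basu, Cox and Percival asked whether singly exponential time suffices.

We show that it does, for every closed semialgebraic equivalence relation on a compact semialgebraic set. The algorithm returns the quotient as a subset of $\R^{2m+1}$, where $m$ is its dimension, together with the quotient map. For Reeb spaces the target is $\R^{2k+1}$. The main step replaces induction on dimension by a bounded number of quantifier eliminations.

We then turn to homology in dimensions above one. Every multiscale mapper of $f$ is interleaved with one semialgebraic filtration that can be built in singly exponential time. Below a computable scale, two mappers whose resolutions differ by a constant factor determine all homology groups of the Reeb space. Finally, for polynomial maps of degree $d$ on compact varieties of degree $d$ in $\R^n$, with $k\ge2$ and $n\ge 10k+6$, the largest total Betti number of a Reeb space is $d^{\Theta(nk)}$. This order is already reached by $H_2$.
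\end{abstract}

\section{Introduction}\label{sec:intro}

A data set usually comes with measurements. A simulation records pressure and temperature at each point of a domain, and each configuration of a mechanical linkage determines a position of its tip. With $k$ measurements, the object to be understood is a map $f:X\to\R^k$.

The \emph{Reeb space} $R_f$ is obtained from $X$ by shrinking each connected component of each fiber of $f$ to a point. For $k=1$ it is the Reeb graph. For piecewise linear maps it was studied by Edelsbrunner, Harer and Patel~\cite{EHP08}, and algorithms for that setting are still being developed~\cite{HHM26}.

The \emph{mapper}~\cite{SMC07} is a discrete substitute for $R_f$. One covers the image of $f$, splits the preimages of the cover elements into components, and takes the nerve. Letting the cover grow coarser produces a tower of complexes, the \emph{multiscale mapper}~\cite{DMW16}.

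For $k=1$ the relation between mappers and Reeb graphs is known in detail~\cite{CO18}. For general $k$, mappers converge to the Reeb space in the interleaving distance~\cite{MW16} and in the Gromov--Hausdorff distance~\cite{DMW17}. Dey, M\'emoli and Wang~\cite{DMW17} also showed that $H_1(X)$ surjects onto the first homology of both structures. They observed that a mapper can create classes in $H_2$. In higher dimensions they compared the multiscale mapper with an infinite \v{C}ech filtration, which leaves open how to obtain the homology of $R_f$ itself.

Basu, Cox and Percival~\cite{BCP22} studied Reeb spaces of semialgebraic maps, a class that contains the piecewise linear and the polynomial maps. They showed that $R_f$ is semialgebraic, using the quotient theorem of Brumfiel~\cite{Bru87} in the form given by van den Dries~\cite{vdD98}. They also bounded its Betti numbers by a singly exponential function of the number of variables, and asked for an algorithm of the same complexity that describes $R_f$. They pointed out that the proof of the quotient theorem is unlikely to give less than a doubly exponential bound, and suggested using the special geometry of the Reeb relation.

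\myparagraph{New work.}
Our main result is that the quotient theorem itself holds with singly exponential complexity (Theorem~\ref{thm:quotient}, Section~\ref{sec:quotient}). Given a compact semialgebraic set $X\subset\R^n$ and a closed semialgebraic equivalence relation $E$, described by formulas of size $L$, we compute in time $L^{n^{O(1)}}$ a continuous semialgebraic map whose fibers are the classes of $E$. Applied to the Reeb relation, this answers the question of~\cite{BCP22} and realizes $R_f$ in $\R^{2k+1}$ (Theorem~\ref{thm:reeb}).

The classical proof chooses a representative of each class, removes the smaller set where this choice is discontinuous, and recurses. Each of the $n$ rounds raises the size of the description to a power. In Section~\ref{sec:layers} we define all the exceptional sets at once, by counting how many different orders of magnitude a family of polynomials can display near a point. The $n$ gluing steps are then merged into one minimization.

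Section~\ref{sec:highD} treats higher dimensional homology. We interleave every multiscale mapper with a single computable semialgebraic filtration. It follows that, at fine scales, the homology that persists from one mapper to a constant factor coarser one is exactly $H_*(R_f)$, in all dimensions (Theorem~\ref{thm:mapper}). We also determine how much homology the Reeb quotient of a polynomial map can create. The first Betti number of $R_f$ is at most $d^{O(n)}$, while the second can be $d^{\Theta(nk)}$, and no Betti number is of larger order (Theorem~\ref{thm:betti}).

\section{Topological and algorithmic background}\label{sec:background}

\myparagraph{Spaces and maps.}
Throughout, $X\subset\R^n$ is a nonempty compact semialgebraic set and $f:X\to\R^k$ is continuous and semialgebraic. We use the basic theory of such sets as in~\cite{BCR98,BPR06}. In particular they have finitely many connected components, and these are path connected. Homology is taken over a fixed field, and $b_i$ is the $i$-th Betti number.

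\begin{definition}[Reeb space]
Write $x\sim_f x'$ if $x$ and $x'$ lie in the same connected component of a fiber of $f$. The Reeb space is $R_f=X/\!\sim_f$, and $q:X\to R_f$ is the quotient map.
\end{definition}

A uniformly bounded sequence of compact connected sets in $\R^n$ has a subsequence converging in the Hausdorff metric, and the limit is connected. We call this \emph{taking a limit of continua}. It shows, for example, that $\sim_f$ is closed in $X\times X$. We also use the following standard consequence of the triangulation of semialgebraic functions.

\begin{fact}\label{fact:sublevel}
Let $h$ be a continuous semialgebraic function with compact sublevel sets, and let $a\in\R$. Then $\{h\le a\}$ is a deformation retract of $\{h\le a+\eta\}$ for all small $\eta>0$.
\end{fact}

\myparagraph{Formulas and complexity.}
A set is given by a Boolean combination of sign conditions on integer polynomials, and a map is given by its graph. The \emph{size} $L\ge2$ of a formula is its length in bits, with polynomials expanded and exponents written in unary. \emph{Singly exponential time} means $L^{v^{O(1)}}$ bit operations, where $v$ is the number of variables in the input, free or bound.

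\begin{fact}\label{fact:tools}
Each of the following can be done in singly exponential time.
\begin{itemize}
\item[(i)] Eliminate the quantifiers from a prenex formula with a bounded number of quantifier blocks~\cite[Chapter 14]{BPR06}.
\item[(ii)] List the sign vectors realized by a family of polynomials~\cite[Chapter 13]{BPR06}.
\item[(iii)] Find a formula for each connected component of a semialgebraic set~\cite{CGV92,HRS94}.
\end{itemize}
\end{fact}

A \emph{round} consists of singly exponentially many independent applications of these operations, each in polynomially many variables. A bounded number of rounds takes singly exponential time. This fails for $n$ rounds, so every algorithm below uses a number of rounds bounded by an absolute constant.

\myparagraph{Covers and mappers.}
A \emph{cover} $\cU$ is a finite cover of $f(X)$ by relatively open semialgebraic sets. We write $\smax(\cU)$ for the largest diameter of an element. The Lebesgue number $\lambda(\cU)$ is the supremum of the $\delta$ such that every subset of $f(X)$ of diameter at most $\delta$ lies in an element.

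\begin{definition}[Mapper~\cite{SMC07}]
The pullback $f^*\cU$ consists of the components of the sets $f^{-1}(U)$, $U\in\cU$. The mapper $\M(\cU)$ is the geometric realization of the nerve of $f^*\cU$.
\end{definition}

The elements of $f^*\cU$ are unions of Reeb classes, so they form an open cover of $R_f$ with the same nerve. A partition of unity gives a \emph{nerve map} $\phi_\cU:R_f\to\M(\cU)$, unique up to homotopy. A \emph{map of covers} $\cU\to\cV$ assigns to each element of $\cU$ an element of $\cV$ containing it. It induces a simplicial map $\theta:\M(\cU)\to\M(\cV)$ with $\theta\circ\phi_\cU\simeq\phi_\cV$. A multiscale mapper is a tower of such maps.

\section{Induction on dimension in a single step}\label{sec:layers}

A semialgebraic map is continuous outside a closed set of smaller dimension. Its restriction to that set is continuous outside a still smaller set, and so on. In this section we compute a chain of closed sets with this continuity property without iterating.

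\subsection{Cascades}

\begin{definition}
Let $K\subset K'$ be real closed fields. A tuple $e=(e_1,\dots,e_j)$ of positive elements of $K'$ is a \emph{cascade over $K$} if $e_1$ is smaller than every positive element of $K$, and $e_{i+1}<e_i^m$ for all $i<j$ and all integers $m\ge1$.
\end{definition}

Cascades of every length exist in fields of iterated Puiseux series over $K$. Let $P\in K[t_1,\dots,t_j]$ be nonzero. Among its monomials $t^\alpha$, take the one for which $(\alpha_j,\dots,\alpha_1)$ is lexicographically least. At a cascade, the ratio of any other monomial of $P$ to this one is at most $e_1$. Hence $P(e)$ has the sign of the coefficient of this monomial. This has two consequences.

\begin{observation}\label{obs:cascade}
The entries of a cascade over $K$ are algebraically independent over $K$. Moreover, from a quantifier-free formula $\Phi(x,t)$ one can compute in polynomial time a quantifier-free formula $\Phi^0(x)$ with the following property. For every real closed $K$, every point $x$ over $K$ and every cascade $e$ over $K$,
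\[
\Phi(x,e)\iff\Phi^0(x).
\]
\end{observation}

Indeed, expand each polynomial of $\Phi$ in the variables $t$, and replace its sign by the sign of the first nonzero coefficient in the above order.

\subsection{From polynomials to layers}

Fix $Q_1,\dots,Q_M\in\Z[x_1,\dots,x_n]$. For a sequence $I=(i_1,\dots,i_j)$ of indices, let $\Phi_I(x,r,t)$ be a quantifier-free formula equivalent to
\begin{equation}\label{eq:near}
\exists z\ \big(\,|z-x|<r\ \wedge\ |Q_{i_1}(z)|=t_1\ \wedge\dots\wedge\ |Q_{i_j}(z)|=t_j\,\big).
\end{equation}
The equivalence holds over every real closed field. Define
\[
Z_I=\{x\in\R^n:\ \forall r>0\ \ \Phi_I^0(x,r)\},\qquad Z_j=\bigcup_{|I|=j}Z_I,\qquad Z_0=\R^n .
\]
Thus $x\in Z_j$ when, arbitrarily close to $x$, some $j$ of the polynomials can take nonzero infinitesimal values of $j$ different orders of magnitude. Iterated limits of this kind also appear in the theory of residues of Coleff and Herrera~\cite{CH78}.

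\begin{proposition}\label{prop:signs}
The sets $Z_j$ are closed, satisfy $\R^n=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_{n+1}=\emptyset$, and can be computed in singly exponential time. Every point of $Z_j\setminus Z_{j+1}$ has a neighborhood in $Z_j$ on which all $Q_i$ have constant sign.
\end{proposition}

\begin{proof}
There are $M^j$ sequences of length $j$, and each $Z_I$ takes two quantifier eliminations. This gives the time bound. Each $Z_I$ is closed by the triangle inequality. Dropping the last entry of a cascade leaves a cascade, so $Z_{j+1}\subseteq Z_j$. Any $n+1$ polynomials in $n$ variables are algebraically dependent, so $Z_{n+1}=\emptyset$ by Observation~\ref{obs:cascade}.

Suppose $x\in Z_j$ has no neighborhood in $Z_j$ on which the signs are constant. Then there are a sequence $I$ of length $j$ and a polynomial $Q=Q_i$ such that $Q(x)=0$ and $x$ is in the closure of $Z_I\cap\{Q\ne0\}$. We show that $x\in Z_{(i,I)}\subseteq Z_{j+1}$.

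Fix a real $r>0$. By curve selection and the intermediate value theorem, there is a real $c>0$ such that
\[
\forall t\in(0,c)\ \ \exists x'\ \big(\,|x'-x|<r/2\ \wedge\ |Q(x')|=t\ \wedge\ \forall r'>0\ \Phi_I^0(x',r')\,\big).
\]
Let $K\supset\R$ be real closed and contain a positive infinitesimal $e_0$. By the transfer principle the displayed sentence holds in $K$. Take $t=e_0$ and $r'=e_0^2$, let $x'\in K^n$ be the resulting point, and let $(e_1,\dots,e_j)$ be a cascade over $K$ in a field $K'$. By Observation~\ref{obs:cascade} there is a point $z$ over $K'$ with
\[
|z-x'|<e_0^2,\qquad |Q_{i_l}(z)|=e_l\quad(1\le l\le j).
\]
Both $z$ and $x'$ lie within distance $r$ of $x$. Therefore $|Q(z)-Q(x')|\le Ce_0^2$ for a real constant $C$, and $e_0/2<|Q(z)|<2e_0$. Since $e_1<(e_0/2)^m$ for every $m$, the tuple $(|Q(z)|,e_1,\dots,e_j)$ is a cascade over $\R$. The point $z$ shows that~\eqref{eq:near} holds at this cascade for the sequence $(i,I)$. Hence $\Phi^0_{(i,I)}(x,r)$ holds, and $r$ was arbitrary.
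\end{proof}

\subsection{From maps to layers}

\begin{theorem}\label{thm:layers}
Let $\rho:X\to\R^n$ be a bounded semialgebraic map, not necessarily continuous. One can compute in singly exponential time compact semialgebraic sets
\[
X=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_{n+1}=\emptyset
\]
such that $\rho|_{Y_j}$ is continuous at every point of $Y_j\setminus Y_{j+1}$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a coordinate of $\rho$. Compute a formula for its graph, and close the set of polynomials $P(x,t)$ in this formula under $\partial/\partial t$. For each realizable sign vector $\sigma$ of this family, let $X_\sigma$ be the set of $x\in X$ such that $(x,\varphi(x))$ has sign vector $\sigma$.

We claim that $\varphi$ is continuous on $X_\sigma$. Let $x_\nu\to x$ in $X_\sigma$, and let $t^*$ be a limit point of the bounded sequence $\varphi(x_\nu)$. Then $(x,t^*)$ satisfies $\sigma$ with the strict inequalities relaxed. The graph is a union of sign classes, so the set of $t$ for which $(x,t)$ satisfies $\sigma$ is exactly $\{\varphi(x)\}$. Thom's lemma~\cite[Proposition 2.5.4]{BCR98} says that, for a family of univariate polynomials closed under differentiation, relaxing a nonempty sign class gives its closure. Hence $t^*=\varphi(x)$.

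Now compute formulas for the sets $X_\sigma$, for all coordinates of $\rho$. Apply Proposition~\ref{prop:signs} to the polynomials in these formulas, and put $Y_j=X\cap Z_j$. For each coordinate, a point of $Y_j\setminus Y_{j+1}$ has a neighborhood in $Y_j$ contained in a single $X_\sigma$.
\end{proof}

\section{Construction of quotients}\label{sec:quotient}

\subsection{Quotients by closed equivalence relations}

\begin{theorem}\label{thm:quotient}
Let $E\subseteq X\times X$ be a closed semialgebraic equivalence relation, and let $m=\dim X/E$. One can compute in singly exponential time a continuous semialgebraic map $g:X\to\R^{2m+1}$, and its image, such that
\[
g(x)=g(x')\iff(x,x')\in E .
\]
In particular, $g$ induces a homeomorphism from $X/E$ onto $g(X)$.
\end{theorem}

The functions we build follow the pattern of van den Dries~\cite[Chapter 10]{vdD98}: representatives are damped by a distance function and then extended. To keep the number of rounds bounded, we use one choice of representatives for all layers, and we use an extension operator whose iterates are again minima.

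Let $\rho(x)$ be the lexicographically least point of the compact class $[x]$. Its graph is computed by one quantifier elimination. Take the sets $Y_j$ of Theorem~\ref{thm:layers}, and let $X_j$ be the union of the classes that meet $Y_j$. These sets are compact because $E$ is compact. Let $J\le n$ be the last index with $X_J\ne\emptyset$. We call a function \emph{invariant} if it is constant on classes.

\begin{proposition}\label{prop:rep}
Let $x_\nu\to x$ in $X_j$. Every limit point of $\rho(x_\nu)$ lies in $[x]$. If $x\notin X_{j+1}$, then $\rho(x_\nu)\to\rho(x)$.
\end{proposition}

\begin{proof}
The first assertion holds because $E$ is closed. For the second, choose $y_\nu\in Y_j\cap[x_\nu]$. Every subsequence has a further subsequence along which $y_\nu$ tends to some $y\in Y_j\cap[x]$. Since $x\notin X_{j+1}$, we have $y\notin Y_{j+1}$. Along this subsequence, $\rho(x_\nu)=\rho(y_\nu)\to\rho(y)=\rho(x)$.
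\end{proof}

Put $\delta_j(p)=\dist(p,X_{j+1})$ for $j<J$, and $\delta_J=1$. Let $j<J$ and let $\varphi:X_{j+1}\to\R$ be continuous and invariant. Hausdorff's extension formula~\cite{Hau19} is
\[
F(p)=\begin{cases}
\varphi(p), & p\in X_{j+1},\\[2pt]
\displaystyle\min_{a\in X_{j+1}}\Big(\varphi(a)+\frac{|p-a|}{\delta_j(p)}-1\Big), & p\in\R^n\setminus X_{j+1}.
\end{cases}
\]
We define $\Ext_j\varphi=F\circ\rho$ on $X_j$.

\begin{proposition}\label{prop:ext}
The function $\Ext_j\varphi$ is a continuous invariant extension of $\varphi$ to $X_j$.
\end{proposition}

\begin{proof}
The function $F$ is clearly continuous outside $X_{j+1}$. Suppose points $p_\nu\notin X_{j+1}$ tend to $p\in X_{j+1}$. Taking $a$ nearest to $p_\nu$ gives $\limsup F(p_\nu)\le\varphi(p)$. A minimizer $a_\nu$ satisfies $|p_\nu-a_\nu|\le(1+\max\varphi-\min\varphi)\,\delta_j(p_\nu)$, so $a_\nu\to p$. Hence $F(p_\nu)\ge\varphi(a_\nu)\to\varphi(p)$. Thus $F$ is continuous.

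The function $F\circ\rho$ is invariant and agrees with $\varphi$ on $X_{j+1}$. It is continuous at points of $X_j\setminus X_{j+1}$ by Proposition~\ref{prop:rep}. If $x_\nu\to x\in X_{j+1}$, all limit points of $\rho(x_\nu)$ lie in $[x]$, where $F$ equals $\varphi(x)$. So $F(\rho(x_\nu))\to\varphi(x)$.
\end{proof}

The last ingredient reduces the number of coordinates.

\begin{proposition}\label{prop:project}
Let $D\subseteq\R^N\setminus\{0\}$ be given by a formula of size $L$, and let $p>\dim D$. An integer $p\times N$ matrix whose kernel misses $D$ can be found in time $L^{(pN)^{O(1)}}$.
\end{proposition}

\begin{proof}
The pairs $(v,A)$ with $v\in D$ and $Av=0$ form a set of dimension at most $\dim D+pN-p<pN$. So the set of bad matrices has empty interior. Compute a quantifier-free formula for it. Assign small integers to the entries of $A$ one at a time, so that no nonzero polynomial of this formula becomes identically zero. The formula has constant truth value near the resulting matrix, which is therefore not bad.
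\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
For $0\le j\le J$ define an invariant map
\[
u_j:X_j\to\R^{n+1},\qquad u_j(x)=\delta_j(\rho(x))\cdot(1,\rho(x)).
\]
It is continuous by Proposition~\ref{prop:rep}: at a point of $X_{j+1}$ the first factor tends to zero and the second is bounded. Extend each coordinate $u_{j,l}$ to $X$ by
\[
G_{j,l}=\Ext_0\,\Ext_1\cdots\Ext_{j-1}\,u_{j,l}.
\]
Together these functions form a continuous invariant map $G:X\to\R^N$ with $N\le(n+1)^2$.

\emph{$G$ separates classes.} Suppose $G(x)=G(x')$. Let $j$ be the largest index such that $X_j$ contains both points, and say $x\notin X_{j+1}$. Then $u_j(x)=u_j(x')$, and the first coordinate of this vector is positive. Dividing by it gives $\rho(x)=\rho(x')$.

\emph{$G$ is computed in a bounded number of rounds.} For $i<J$, let $C_i(x,a,c)$ state that $x\in X_i$, that $a\in X_{i+1}$, and that
\[
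\big(x\in X_{i+1},\ a=x,\ c=0\big)\quad\text{or}\quad
\Big(x\notin X_{i+1},\ c=\frac{|\rho(x)-a|}{\delta_i(\rho(x))}-1\Big).
\]
Quantifier-free formulas for all $C_i$, and for the graphs of all $u_{j,l}$, are computed independently of one another from $\rho$ and the sets $X_i$. By definition,
\[
\Ext_i\varphi(x)=\min\{c+\varphi(a):\ C_i(x,a,c)\}.
\]
Nested minima combine into one, so
\[
G_{j,l}(x)=\min\big\{c_0+\dots+c_{j-1}+u_{j,l}(a_j):\ a_0=x,\ \ C_i(a_i,a_{i+1},c_i)\text{ for }0\le i<j\big\}.
\]
This describes the graph of $G_{j,l}$ with one existential and one universal block of $O(n^2)$ variables. One more round gives the graph of $G$.

\emph{Reducing the dimension.} The image $G(X)$ is homeomorphic to $X/E$, so it has dimension $m\le n$. The set $D$ of nonzero differences $G(x)-G(x')$ has dimension at most $2m$. Run the procedure of Proposition~\ref{prop:project} for each $p\le 2n+1$, and test whether the kernel of the resulting matrix misses $D$. Let $A$ be the successful matrix with the fewest rows. It has at most $2m+1$ rows, and $g=A\circ G$ has the same fibers as $G$.
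\end{proof}

\begin{remark}
Brumfiel's theorem allows $X$ to be locally compact, provided the projections $E\to X$ are proper. This case reduces to the compact one. Put $\omega(x)=\min(1,\dist(x,\overline X\setminus X))/(1+|x|^2)$. The image of $x\mapsto\omega(x)(1,x)$, together with the origin, is the one-point compactification of $X$. By properness, $E$ stays closed when the origin is added as a class of its own.
\end{remark}

\subsection{Reeb spaces}

To apply Theorem~\ref{thm:quotient} we need a formula for $\sim_f$. The complexity of this relation is also the basis of the Betti number bound in~\cite{BCP22}. We give a short algorithm that uses critical points of distance functions, in the sense surveyed in~\cite{Gro93}.

Let $\Gamma\subset\R^n\times\R^k$ be nonempty, compact and semialgebraic. Let $h(x,y)$ be the squared distance from $(x,y)$ to $\Gamma$, and put
\[
\Gamma_y^t=\{x\in\R^n:\ h(x,y)\le t\}.
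\]
Then $\Gamma_y^0$ is the fiber $\Gamma_y$. Let $N(x,y)$ be the set of $p\in\R^n$ such that some $(p,w)\in\Gamma$ is nearest to $(x,y)$. Call $x$ \emph{critical for $y$} if it lies in the convex hull of $N(x,y)$. Let $B$ be the set of pairs $(y,h(x,y))$ with $x$ critical for $y$.

\begin{proposition}\label{prop:critical}
The set $B$ is closed and can be computed in singly exponential time. Each slice $B_y\subset\R$ is finite. If $0\le a<b$ and $B_y$ misses $(a,b]$, then $\Gamma_y^a\subseteq\Gamma_y^b$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
By Carath\'eodory's theorem, criticality is witnessed by $n+1$ nearest points and their weights. This gives a formula for $B$. The witnesses range over a compact set, and limits of nearest points are nearest points, so $B$ is closed.

Fix $y$. Split the set of critical points into finitely many connected $C^1$ manifolds on each of which $h(\cdot,y)$ is $C^1$. Let $x$ lie on one of them, and let $(p,w)$ be nearest to $(x,y)$. The function $|\cdot-p|^2+|y-w|^2$ is at least $h(\cdot,y)$, with equality at $x$. So the differential of $h(\cdot,y)$ along the manifold is $2\langle x-p,\cdot\rangle$, for every $p\in N(x,y)$. Averaging over $p$ shows that it is zero. Hence $B_y$ is finite.

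For the last assertion, Fact~\ref{fact:sublevel} lets us increase $a$ slightly, so we may assume that $B_y$ misses $[a,b]$. For each $x$ in the compact set $\{a\le h(\cdot,y)\le b\}$, there is a vector $v$ with $\langle v,x-p\rangle<-1$ for all $p\in N(x,y)$. The same vector works near $x$. A partition of unity gives a smooth vector field with this property on a neighborhood of the compact set. Along its flow $h(\cdot,y)$ decreases at rate at least $2$. Flowing until $h=a$ is a deformation retraction.
\end{proof}

\begin{proposition}\label{prop:relation}
The set of triples $(x,x',y)$ such that $x$ and $x'$ lie in the same component of $\Gamma_y$ can be computed in singly exponential time.
\end{proposition}

\begin{proof}
Let
\[
P=\{(x,x',y,t):\ (y,t)\notin B,\ \ x,x'\in\Gamma_y^t\},
\]
and let $P'\subseteq P$ be the subset where $x$ and $x'$ lie in the same component of $\Gamma_y^t$. Taking a limit of continua shows that $P'$ is closed in $P$.

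It is also open. Given $(x,x',y,t)\in P'$, choose $\eta>0$ so that $B$ misses all $(y_1,t_1)$ with $|y_1-y|\le\eta$ and $|t_1-t|\le\eta$. Join $x$ to $x'$ by a path in $\Gamma_y^t$. If $(x_1,x_1',y_1,t_1)\in P$ is close enough, this path and two short segments join $x_1$ to $x_1'$ in $\Gamma_{y_1}^{t+\eta}$. By Proposition~\ref{prop:critical}, the two points are then joined in $\Gamma_{y_1}^{t_1}$.

Thus $P'$ is a union of components of $P$. These are exactly the components that meet $\{x=x'\}$, so Fact~\ref{fact:tools} computes $P'$. Finally, $x$ and $x'$ lie in one component of $\Gamma_y$ if and only if $(x,x',y,t)\in P'$ for arbitrarily small $t>0$. One direction holds because $B_y$ is finite, and the other follows by taking a limit of continua.
\end{proof}

\begin{theorem}\label{thm:reeb}
Given $f:X\to\R^k$, one can compute in singly exponential time a continuous semialgebraic map $g:X\to\R^{2k+1}$, and its image, such that the fibers of $g$ are the Reeb classes and the first $k$ coordinates of $g$ are $f$. In particular, $g(X)$ is homeomorphic to $R_f$.
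\end{theorem}

\begin{proof}
Proposition~\ref{prop:relation}, applied to the graph of $f$, yields a formula for $\sim_f$. Let $G$ be the map that Theorem~\ref{thm:quotient} gives for this relation. The set of triples $(y,G(x),G(x'))$ with $f(x)=f(x')=y$ has finite fibers over $\R^k$, so its dimension is at most $k$. Apply Proposition~\ref{prop:project} with $p=k+1$ to the nonzero differences $G(x)-G(x')$ of such triples, and put $g=(f,A\circ G)$.
\end{proof}

\begin{remark}
The dimension $2k+1$ cannot be lowered. Let $X$ be the $k$-skeleton of the $(2k+2)$-simplex, which does not embed in $\R^{2k}$ by the van Kampen--Flores theorem. A generic linear map $f:X\to\R^k$ has finite fibers, so $R_f=X$.
\end{remark}

\section{Higher dimensional homology groups}\label{sec:highD}

Once the Reeb space is an explicit semialgebraic set, algorithms for such sets apply to it.

\begin{corollary}\label{cor:homology}
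For each fixed $\ell$, the rational Betti numbers $b_i(R_f)$ and the ranks of $q_*:H_i(X;\mathbb Q)\to H_i(R_f;\mathbb Q)$, $i\le\ell$, can be computed in singly exponential time. For each fixed $k$, so can a triangulation of $R_f$.
\end{corollary}

\begin{proof}
For fixed $\ell$, Basu~\cite{Bas06} computes the rational Betti numbers $b_0,\dots,b_\ell$ of any semialgebraic set in singly exponential time. For a map $\psi:S\to S'$ of nonempty compact semialgebraic sets, the mapping cone is the semialgebraic set
\[
\{(t,\,t(1-t)a,\,(1-t)\psi(a)):\ a\in S,\ 0\le t\le1\}\ \cup\ (\{0\}\times\{0\}\times S').
\]
Its $i$-th reduced Betti number is $(b_i(S')-r_i)+(b_{i-1}(S)-r_{i-1})$, where $r_i$ is the rank of $\psi_*$ on $H_i$. This determines the ranks. The second assertion holds because compact semialgebraic sets in a space of fixed dimension can be triangulated in polynomial time~\cite[Chapters 5 and 11]{BPR06}.
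\end{proof}

\subsection{From multiscale mappers to Reeb spaces}

A single mapper can have more homology than the Reeb space; see the sphere in~\cite[Figure 1]{DMW17}. We show that at fine scales every such extra class dies within a constant factor.

We use the smoothing of de Silva, Munch and Patel~\cite{dSMP16}, with the radius as an additional variable. Let
\[
\widehat X=\{(x,y,r)\in X\times\R^k\times[0,1]:\ |y-f(x)|\le r\},
\]
and let $W$ be the Reeb space of the projection $(x,y,r)\mapsto(y,r)$. The bound $r\le1$ only fixes the unit of length. A point $w\in W$ consists of a pair $(y,r)$ and a component $C_w$ of the preimage under $f$ of the closed ball with center $y$ and radius $r$. Theorem~\ref{thm:reeb} computes $W$ as a subset of $\R^{2k+3}$ on which $r$ is a coordinate. Put $W_t=W\cap\{r\le t\}$, so that $W_0=R_f$.

\begin{theorem}\label{thm:mapper}
One can compute in singly exponential time a rational number $t_0>0$ with the following property. Let $\cU\to\cV$ be a map of covers with
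\[
4\,\smax(\cU)<\lambda(\cV)\qquad\text{and}\qquad 2\,\smax(\cV)\le t_0 .
\]
Then, for every $i\ge0$, the nerve map $\phi_\cV$ induces an isomorphism
\[
H_i(R_f)\ \cong\ \mathrm{im}\big(H_i(\M(\cU))\to H_i(\M(\cV))\big).
\]
\end{theorem}

The proof has two parts. The first interleaves mappers with the filtration $(W_t)$ at all scales.

\begin{proposition}\label{prop:interleave}
There are maps $\alpha_\cU:\M(\cU)\to W_t$ for $2\smax(\cU)\le t\le1$, and $\beta_\cV:W_t\to\M(\cV)$ for $2t<\lambda(\cV)$, with the following properties whenever the maps involved are defined.
\begin{itemize}
\item[(i)] The restriction of $\beta_\cV$ to $W_0$ is a nerve map.
\item[(ii)] For a map of covers $\cU\to\cV$, the composition $\beta_\cV\circ\alpha_\cU$ is homotopic to $\theta$.
\item[(iii)] For $t\le t'$, the composition $\alpha_\cV\circ\beta_\cV:W_t\to W_{t'}$ is homotopic to the inclusion.
\end{itemize}
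\end{proposition}

\begin{proof}
Put $s=\smax(\cU)$ and choose $y_A\in f(A)$ for each $A\in f^*\cU$. Let $\mu\in\M(\cU)$ have barycentric coordinates $\mu_A$, and put $y(\mu)=\sum_A\mu_Ay_A$. The sets $A$ with $\mu_A>0$ have a common point. Hence their union is connected, and its image under $f$ lies within $2s$ of $y(\mu)$. Define $\alpha_\cU(\mu)$ as the class of $(x,y(\mu),2s)$, for any $x$ in this union. On a closed simplex one can use a single $x$, so $\alpha_\cU$ is continuous.

For $A\in f^*\cV$ let $\widehat A=\{w\in W_t: C_w\subseteq A\}$. Its complement is the image of the compact set $\{(x,y,r)\in\widehat X: x\notin A,\ r\le t\}$, so $\widehat A$ is open. These sets cover $W_t$, because $C_w$ is connected and $f(C_w)$ has diameter at most $2t$. A subordinate partition of unity defines $\beta_\cV$, and (i) is immediate.

For (ii), let $x$ be common to all $A$ with $\mu_A>0$. Every vertex in the support of $\beta_\cV(\alpha_\cU(\mu))$ or of $\theta(\mu)$ is a set containing $x$. So the straight-line homotopy stays in $\M(\cV)$.

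For (iii), let $w$ lie over $(y,r)$. Every vertex in the support of $\beta_\cV(w)$ contains $C_w$. Hence, for every $x\in C_w$, the point $\alpha_\cV(\beta_\cV(w))$ is the class of $(x,y',r')$, where $y'=y(\beta_\cV(w))$ and $r'=2\smax(\cV)$. The segment from $(x,y,r)$ to $(x,y',r')$ lies in $\widehat X$ by convexity. Its image in $W$ does not depend on $x$, because $C_w$ is connected. These segments therefore descend to the required homotopy.
\end{proof}

The second part locates the scales at which $W_t$ changes. A statement of this type was proved by Basu and Karisani~\cite{BK23}. We derive the form we need from Proposition~\ref{prop:critical}.

\begin{proposition}\label{prop:scales}
One can compute in singly exponential time a nonzero $\Delta\in\Z[t]$ such that $W_a\subseteq W_b$ is a homotopy equivalence whenever $0\le a<b\le1$ and $\Delta$ has no root in $(a,b]$.
\end{proposition}

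\begin{proof}
Apply Proposition~\ref{prop:critical} to $\Gamma=\{(w,t): w\in W_t,\ 0\le t\le1\}$, with $t$ as the parameter. For $t\in[0,1]$ we have
\[
h(w,t)=\min_{p\in W}\big(|w-p|^2+\max(0,r(p)-t)^2\big),
\]
which is nonincreasing in $t$. The set $B$ lies in a plane with coordinates $(t,\eps)$. For each nonzero polynomial in the formula for $B$, take the coefficient of the lowest power of $\eps$ that occurs. Let $\Delta(t)$ be the product of these coefficients.

By Fact~\ref{fact:sublevel} we may increase $a$ slightly and assume that $\Delta$ has no root in $[a,b]$. For some $\eps_0>0$, all the polynomials then have constant sign on $[a,b]\times(0,\eps_0]$. The slices $B_t$ are finite, so $B$ misses this rectangle. For $a\le t<t'\le b$ with $(t'-t)^2\le\eps_0$ we have inclusions
\[
W_t\ \subseteq\ W_{t'}\ \subseteq\ \Gamma_t^{\eps_0}\ \subseteq\ \Gamma_{t'}^{\eps_0}.
\]
Both compositions of two consecutive inclusions are homotopy equivalences, by Proposition~\ref{prop:critical}. Hence all three inclusions are. Subdividing $[a,b]$ finishes the proof.
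\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mapper}]
Cauchy's root bound gives a rational $t_0\in(0,1]$ below all positive roots of $\Delta$. Put $t=2\smax(\cU)$ and $t'=2\smax(\cV)$, so that $t\le t'\le t_0$. By Proposition~\ref{prop:scales}, the inclusions $W_0\subseteq W_t\subseteq W_{t'}$ are homotopy equivalences.

By Proposition~\ref{prop:interleave}(iii), $\beta_\cV:W_t\to\M(\cV)$ is injective on homology. By (i), $\phi_{\cV*}$ is then injective and has the same image as $\beta_{\cV*}$. By (ii), this image contains the image of $\theta_*$. The reverse containment follows from $\phi_\cV\simeq\theta\circ\phi_\cU$.
\end{proof}

\begin{remark}
A tower of covers $\{\cU_\eps\}_{\eps\ge s}$ is $(c,s)$-good~\cite{DMW17} if $\smax(\cU_\eps)\le\eps$ and $\lambda(\cU_{c\eps})\ge\eps$. For such a tower with $c\ge1$, and for $s\le\eps\le t_0/(10c)$, the homology that persists from scale $\eps$ to scale $5c\eps$ is $H_*(R_f)$. At larger scales, the multiscale mapper is interleaved with $(W_t)$. The rational barcode of $(W_t)$ in dimensions up to any fixed $\ell$ can be computed in singly exponential time: choose rational scales between the roots of $\Delta$, and find the ranks of the inclusions as in Corollary~\ref{cor:homology}.
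\end{remark}

\subsection{Betti numbers of Reeb spaces}

Suppose $X\subset\R^n$ is a compact algebraic set defined in degree at most $d$. Its total Betti number is at most $d(2d-1)^{n-1}$~\cite{Mil64}. The same bound holds for $b_1(R_f)$, since $b_1(R_f)\le b_1(X)$~\cite{DMW17,BCP22}. One dimension higher, the exponent is multiplied by $k$.

\begin{theorem}\label{thm:betti}
Let $d\ge2$. Consider compact sets $X\subset\R^n$ defined by polynomial equations of degree at most $d$, and polynomial maps $f:X\to\R^k$ of degree at most $d$.
\begin{itemize}
\item[(i)] For all such $X$ and $f$, we have $\sum_i b_i(R_f)\le d^{O(nk)}$.
\item[(ii)] If $k\ge2$ and $n\ge10k+6$, there are such $X$ and $f$ with $b_2(R_f)\ge d^{nk/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
Proof of (i): Let $P_1,\dots,P_s$ define $X$. We use the perturbation by power sums that is standard in the critical point method~\cite[Chapter 12]{BPR06}. Put $D=2d+2$ and $S(x,y)=\sum x_i^D+\sum y_j^D$. Choose $c$ larger than the maximum of $S$ on the graph of $f$, and let
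\[
H(x,y)=\sum_iP_i(x)^2+|y-f(x)|^2+\eps\,(S(x,y)-c).
\]
As $\eps$ decreases to $0$, the compact sets $\{H\le0\}$ decrease to the graph of $f$. Let $R_\eps$ be the Reeb space of the projection $\{H\le0\}\to\R^k$. Nested intersections of continua are nonempty and connected, so $R_f$ is the inverse limit of the $R_\eps$. By continuity of \v{C}ech cohomology, it suffices to bound the total Betti number of each $R_\eps$.

Fix $\eps$. We have $\partial H/\partial x_i=\eps Dx_i^{D-1}$ plus terms of lower total degree, so these $n$ polynomials form a Gr\"obner basis. The quotient ring is free over $\R[y]$ of rank $m=(D-1)^n$, and reduction does not increase total degree. Let $\chi_1,\dots,\chi_n$ and $\chi_0$, in $\R[y,t]$, be the characteristic polynomials of multiplication by $x_1,\dots,x_n$ and by $H$. They are monic in $t$ and have total degree $d^{O(n)}$. For each $y$, their roots are the coordinates and the values of the at most $m$ complex critical points of $H(\cdot,y)$.

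Partition $\R^k$ into \emph{pieces} according to the numbers of distinct complex roots of each of $\chi_1,\dots,\chi_n$ and $t\chi_0$.

\begin{claim}\label{claim:sheets}
Over a connected component $\Sigma$ of a piece, $R_\eps$ is a disjoint union of at most $m$ copies of $\Sigma$.
\end{claim}

\noindent\emph{Proof of the claim.}
Over $\Sigma$, the distinct roots of each polynomial move continuously and do not collide. Complex critical points are isolated, so they persist under small changes of $y$. They are also locally bounded. Their coordinates are roots of the $\chi_i$, so each has exactly one local continuation. By conjugation, real critical points stay real, and their lexicographic order does not change. Hence the real critical points are given by at most $m$ continuous maps $\xi_a:\Sigma\to\R^n$. The sign of $H(\xi_a(y),y)$ is constant, because the roots of $t\chi_0$ do not collide.

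Each component of $\{H(\cdot,y)\le0\}$ contains a local minimum of $H(\cdot,y)$. So the $\xi_a$ with $H\le0$ give sections that cover $R_\eps$ over $\Sigma$. Two such sections agree on a closed set, and we show that this set is open. Suppose they agree at $y_0$. There is $\eta>0$ such that, for $y\in\Sigma$ near $y_0$, no critical value lies in $(0,\eta]$. For $y$ close enough, $\xi_a(y)$ and $\xi_b(y)$ are joined in $\{H(\cdot,y)\le\eta\}$. By gradient flow they are joined in $\{H(\cdot,y)\le\eta'\}$ for every $\eta'>0$, and so also in $\{H(\cdot,y)\le0\}$. Thus two sections are equal or disjoint, which proves the claim.

\smallskip
The number of distinct roots of a monic polynomial is determined by the first nonvanishing principal subresultant coefficient of the polynomial and its derivative. The pieces are therefore determined by the signs of $d^{O(n)}$ polynomials of degree $d^{O(n)}$ in $k$ variables, and there are $d^{O(nk)}$ of them~\cite[Chapter 7]{BPR06}.

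Each piece has the form $\{F=0,\ F'\ne0\}$ with $F,F'$ of degree $d^{O(n)}$. Adjoining $1/F'$ as a coordinate makes it an algebraic set in $\R^{k+1}$. Its compactly supported cohomology is the cohomology of its intersection with a large ball, relative to the boundary sphere. By the bounds of~\cite{Mil64}, this has dimension $d^{O(nk)}$.

The numbers of distinct roots are lower semicontinuous. So if we list the pieces by increasing sum of these numbers, each initial union is closed. The long exact sequence of compactly supported cohomology and Claim~\ref{claim:sheets} now bound the total Betti number of $R_\eps$ by $m\cdot d^{O(nk)}=d^{O(nk)}$.

\medskip\noindent
Proof of (ii): Put $p=n-5k-2$, $N=d^p$ and $\eta=1/(4N^2)$. Let $T_N$ be the Chebyshev polynomial of degree $N$, so that $|T_N'|\le N^2$ on $[-1,1]$. Define
\[
X_0=\big\{((u,v),y)\in\mathbb S^1\times[-1,1]^k:\ (y_j-u)^2+T_N(u)^2\ge\eta^2\text{ for all }j\big\},
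\]
and let $f_0$ be the projection to $y$.

Let $A$ be the set of $a\in[-1,1]$ such that $(a,0)$ has distance at least $\eta$ from the graph of $T_N$ over $[-1,1]$. It contains the $N+1$ points where $|T_N|=1$ and misses the $N$ roots between them. The fiber of $f_0$ over $y$ is the whole circle exactly when $y\in A^k$. The components of all other fibers are arcs or points.

Let $X_1=X_0\cup(\mathbb D^2\times A^k)$, where $\mathbb D^2$ is the unit disk. The quotient map extends to $X_1\to R_{f_0}$, and all its fibers are now contractible. By the Vietoris--Begle theorem~\cite{Spa66} it is a homology isomorphism. The group $H_2(X_1,X_0)$ has one generator for each component of $A^k$. Hence
\[
b_2(R_{f_0})\ \ge\ N^k-b_1(X_0).
\]
To compute $b_1(X_0)$, project $X_0$ to the circle. Over each of the $2N$ open arcs where $|T_N(u)|<\eta$, the fiber consists of $2^k$ boxes. Elsewhere it is the whole cube. So $X_0$ maps, with boxes as fibers, onto a circle in which $2N$ arcs have each been replaced by $2^k$ parallel arcs. Vietoris--Begle gives $b_1(X_0)\le2^{k+1}N$. Since $N\ge16$, $k\ge2$ and $p\ge n/2+1$,
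\[
b_2(R_{f_0})\ \ge\ N^k/2\ \ge\ d^{nk/2}.
\]

It remains to lower the degree and remove the inequalities. Introduce $w_1=T_d(u)$ and $w_{i+1}=T_d(w_i)$, so that $w_p=T_N(u)$. Replace each of the $2k$ quadratic inequalities $P\ge0$, including $1-y_j^2\ge0$, by an equation $P=a^2+b^2$ in two new variables. This gives a compact algebraic set $X$ in $2+p+5k=n$ variables. The projection $X\to X_0$ is onto and has connected fibers, so the map $f=y$ on $X$ has Reeb space $R_{f_0}$.
\end{proof}

\section{Concluding remarks}

We have shown that passing to a quotient of a compact semialgebraic set costs only singly exponential time. Besides Reeb spaces, Theorem~\ref{thm:quotient} covers orbit spaces of compact semialgebraic group actions and spaces obtained by attaching one compact set to another. For multiscale mappers of semialgebraic maps, the resulting filtration identifies the persistent homology at fine scales with the homology of the Reeb space in every dimension.

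Our bounds are asymptotic. The polynomial in the exponent comes from several general quantifier eliminations, and we have not tried to lower its degree. Theorem~\ref{thm:betti} suggests a target: can the Reeb space be computed in time $L^{O(nk)}$? We also proved the upper bound of that theorem only for algebraic sets, and it would be natural to extend it to all semialgebraic maps.

\end{document}
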